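\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\seq}{\mathbf{seq}}
\newcommand{\Disk}{\mathbf{Disk}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\ov}{\overline}
\newcommand{\boxx}{\mathbin{\square}}

\title{\sc Staircases, $\Theta_d$-colored $(d+1)$-operads, and a short proof of their contractibility}
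\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
B.~Shoikhet introduced a $\Theta_d$-colored $(d+1)$-operad $\seq_d$ of higher lattice paths, aiming at a chain level solution of the higher Deligne conjecture. His main theorem asserts that $\seq_d$ is contractible in the topological and in the dg condensation. We give a short proof by one explicit homotopy, which sorts a lattice path level by level. It uses no model categories and no homotopy colimits.

For $d\le 3$ this proves the theorem as stated. For $d\ge4$ the statement needs a correction: we show that the operad as originally defined is not contractible in either condensation. Once one of the three rules in its definition is deleted, which changes nothing for $d\le3$, our proof works for every $d$. The same homotopy reproves, for every $d$, the contractibility of the blocks of the higher lattice path operad.}
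\end{center}}

\section*{\sc Introduction}

\subsection{}
Tamarkin's proof [T] of the Deligne conjecture rests on a contractible $\Delta$-colored 2-operad $\seq$, which lies inside the lattice path operad of Batanin and Berger [BB]. Contractibility matters because of Batanin's symmetrisation theorem [Ba1,2], which produces $E_n$-algebras from algebras over contractible $n$-operads.

Shoikhet [Sh] replaced $\Delta$ by Joyal's category $\Theta_d$. He defined a symmetric $\Theta_d$-colored operad $\LL^d$ of higher lattice paths, its blocks $\LL^d_{(\bmu,\bsigma)}$, and a $(d+1)$-operad $\seq_d$. The latter is cut out of $\LL^d$ by lists of labels, such as $121|121$ and $1212|21$, generated by Rules 1--3 of [Sh, Sect.~5.4]. Theorem 1 of [Sh] states that the blocks are contractible. Theorem 2, the main result, states that $\seq_d$ is contractible. The argument there goes through Reedy model structures and matching objects over $\Theta_d$, two combinatorial Key-Lemmas, Thomason's theorem and Quillen's Theorem~A. We know of no other argument for $d>1$.

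\subsection{}
We deduce both contractibility statements from one criterion, Theorem \ref{criterion}. The first is unchanged.

\medskip
\noindent{\sc Theorem 1.} {\it For every $d\ge1$, every block $\LL^d_{(\bmu,\bsigma)}$ is contractible in the topological condensation, and in the dg condensation over any ring.}
\medskip

Rules 1 and 2 of [Sh] describe moves on labels, and Rule 3 selects a single chain of moves. Let $\seq_d^+\supseteq\seq_d$ be obtained by deleting Rule 3, that is, by keeping all labels which the moves can reach. A direct definition is given in Section \ref{secdef}. In particular, $\seq_d^+$ retains the $d$-dimensional brace $121|\dots|121$, the label which motivates the construction in [Sh].

\medskip
\noindent{\sc Theorem 2.} {\it For every $d\ge1$, $\seq_d^+$ is a $\Theta_d$-colored pruned $d$-terminal $(d+1)$-operad in sets. It is contractible in the topological condensation, and in the dg condensation over any ring. For $d\le3$ one has $\seq_d^+=\seq_d$.}
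\medskip

Thus for $d\ge4$ we do not prove [Sh, Theorem 2] literally. The reason is that the literal statement is false.

\medskip
\noindent{\sc Theorem 3.} {\it Let $d\ge4$, and let $S$ be the pruned $(d+1)$-level tree with two leaves $1<_{d-4}2$. The topological condensation of $\seq_d(S)$ receives a map from $S^3$ which is not null-homotopic. Its dg condensation over any nonzero ring has $H_3\ne0$.}

\subsection{}
The proof has three steps.
\begin{itemize}
\item[(a)] The realization of a set of lattice paths is a space of staircases in Euclidean boxes.
\item[(b)] Fix a total order of the coordinates at each level. One formula deforms a staircase to the staircase which exhausts the coordinates in that order. We apply it from the top level down. For suitable orders it preserves a whole component of $\seq_d^+$, so there are no blocks to glue. It is natural in the output color, so it contracts the totalization directly.
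\item[(c)] The dg totalization preserves all quasi-isomorphisms, because the cellular chains of Joyal's cells form a complex of projectives.
\end{itemize}

The operad $\LL^d$, the labels, and the idea of defining a higher operad by conditions on pairs of leaves are due to Shoikhet, who also contracts single blocks starting from the top level. We use the definitions of [Sh], but none of its lemmas. The deformation in (b) is a geometric form of the contraction of McClure and Smith [MS2, Lemma 14.8], which moves one letter at a time to an end of a word; for the case $d=1$ see also [BB], [BBM] and [BeuM, Sect.~12]. Staircases appear in Salvatore's description of the McClure--Smith operad [Sa, Sect.~4], and (a) follows the view of geometric realization in [J] and [D]. Our description of the labels uses the overlapping partitions of [MS1]. The projector in (c) is the classical one from the normalization of simplicial abelian groups; related homological algebra over $\Theta_d$ can be found in [PS, Sect.~2] and [K, App.~A].

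The new points are the choice of the orders, the natural form of the homotopy, which replaces the fibrancy arguments, and Theorem 3.

\subsection{\sc Organisation of the paper}
Section \ref{sec1} contains the definitions, states the criterion and derives Theorem 1. Section \ref{sec2} proves the criterion, and Section \ref{sec3} proves Theorem 2. Theorem 3 is proved in Section \ref{sec4} and is not used elsewhere. The Appendix recalls what we need about $n$-operads.

\subsection{\sc Notations}
Spaces are compactly generated. Complexes are graded homologically, so our $H_3$ is $H^{-3}$ in the convention of [Sh]. The coefficient ring is $R$. A subword of a word need not consist of consecutive letters.

\section{\sc Joyal disks and higher lattice paths}\label{sec1}

\subsection{\sc Disks and cells}\label{seccells}
An {\it interval} is a totally ordered set with a least and a greatest element, called its {\it ends}. A {\it $d$-disk} $K$ is a tower of sets $\{*\}=K_0\leftarrow K_1\leftarrow\dots\leftarrow K_d$ in which the fibre $K_v$ over each point $v$ of level $<d$ is an interval. One requires that $K_v$ is a single point exactly when $v$ is an end of the fibre containing $v$; the root is not an end. Maps of disks are maps of towers which are non-decreasing on fibres and preserve least and greatest elements. The image of a map is a subdisk.

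The category $\Theta_d$ is opposite to a skeleton of the category of finite $d$-disks. We write $\ov T$ for the disk of $T\in\Theta_d$, and $\deg T$ for the number of its points of positive level which are not ends. The unique object $[0]$ of degree $0$ is terminal in $\Theta_d$.

The closed unit balls $B_\ell\subset\mathbb R^\ell$ form a disk $B$. Its fibre over $b$ is $[-r(b),r(b)]$, where $r(b)=\sqrt{1-|b|^2}$. Put $C_T=\Disk(\ov T,B)$. We use the standard description of these cells, due to Joyal [J] and Berger [Be, Prop.~2.6]:
\begin{quote}
$C_T$ is a closed ball of dimension $\deg T$, whose interior consists of the injective maps. It is a CW complex, with characteristic maps $C_{T'}\to C_T$ induced by the surjections $\ov T\to\ov{T'}$.
\end{quote}
Let $C^\dg_T$ be the integral cellular chain complex of $C_T$. After each $C_T$ is oriented, the degree $p$ part of the functor $C^\dg$ is $\bigoplus_{\deg T=p}N_T$, where
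\begin{equation}\label{eqN}
N_T(D)=\ZZ\,\Disk(\ov D,\ov T)\big/\langle\text{non-surjective maps}\rangle .
\end{equation}

\subsection{\sc Lattice paths and labels}\label{secpaths}
A {\it box} is a product of $k$ intervals. Take a finite sequence of points of a box, leading from its least to its greatest point, in which each step increases one coordinate. The union of the segments joining consecutive points is a {\it staircase}. (In a one-point box, that point is the only staircase.) Maps of intervals act on staircases by acting on such sequences and omitting repetitions.

Let $D\in\Theta_d$, and let $K^1,\dots,K^k$ be disks. A {\it lattice path} $\omega\colon\ov D\to K^1\boxx\dots\boxx K^k$ consists of
\begin{itemize}
\item maps of disks $f_i\colon\ov D\to K^i$, $1\le i\le k$;
\item for each $v\in\ov D$ of level $<d$, a staircase $\gamma_v$ in the box $Q_v=\prod_iK^i_{f_i(v)}$ which contains the {\it marks} $(f_1(u),\dots,f_k(u))$ of all $u\in\ov D_v$.
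\end{itemize}
We say that $\gamma_v$ has level $\ell$ if $v$ has level $\ell-1$.

A staircase is the same as a morphism from the least to the greatest object in the funny product of the intervals. So the lattice paths $\ov D\to\ov T_1\boxx\dots\boxx\ov T_k$ are the maps of generalised disks which form the set $\LL^d(T_1,\dots,T_k;D)$ of [Sh, Sect.~2.2]. The operadic composite of $\omega$ with $\omega_1,\dots,\omega_k$ is $(\omega_1\boxx\dots\boxx\omega_k)\circ\omega$. It replaces each segment of $\gamma_v$ in direction $s$ by the corresponding piece of the staircase of $\omega_s$ at $f_s(v)$.

To get the {\it $(i,j)$-pattern} of a staircase, list the directions of its segments, delete the letters other than $i,j$, and merge equal neighbours. The result is an alternating word. For alternating words, write $w\le w'$ if $w$ is a subword of $w'$. Equivalently, $w=w'$ or $w$ is shorter than $w'$.

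A {\it label} on the letters $i,j$ is a sequence $q=q_1|\dots|q_d$ of alternating words of length $\ge2$. A lattice path {\it obeys} $q$ if, for every $\ell$, all its staircases of level $\ell$ have $(i,j)$-pattern $\le q_\ell$. If moreover $q_\ell$ has two letters, then for each $u$ of level $\ge\ell$ one of $f_i(u)$, $f_j(u)$ is an end. All higher patterns then have at most one letter. So the words after a two-letter word impose nothing, and may be omitted, as they are in [Sh].

A {\it system of labels} $\Lambda$ assigns to each pair $1\le i<j\le k$ a finite nonempty set $\Lambda_{ij}$ of labels on $i,j$. A path obeys $\Lambda$ if for each pair it obeys some label in $\Lambda_{ij}$. Precomposition with a map of disks creates no new patterns, and postcomposition replaces patterns by subwords. Hence these paths form a subfunctor
$$
\LL_\Lambda\colon(\Theta_d^\op)^{\times k}\times\Theta_d\to\mathbf{Sets}
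$$
of $\LL^d$.

\subsection{\sc A criterion for contractibility}
Let $X=\LL_\Lambda$ and $X[D]=X(-,\dots,-;D)$. The realizations of $X[D]$ are the coends
$$
|X[D]|=X[D]\otimes_{\Theta_d^{\times k}}C^{\times k},\qquad
|X[D]|_\dg=RX[D]\otimes_{\Theta_d^{\times k}}(C^\dg)^{\otimes k}.
$$
The {\it condensations} of $X$ are the space and the complex of natural maps
$$
\|X\|_\tp=\Hom_{\Theta_d}(C,|X[-]|),\qquad
\|X\|_\dg=\Hom_{\Theta_d}(C^\dg,|X[-]|_\dg).
$$
Since $[0]$ is terminal and $C_{[0]}$ is a point, the one-point functor has condensations $*$ and $R$. So $X\to *$ induces an augmentation $\|X\|_\dg\to R$. For the components of an operad, these augmentations form a map of operads.

\begin{defn}\label{sortable}
A system $\Lambda$ is {\it right sortable} if there are total orders $\prec_1,\dots,\prec_d$ on $\{1,\dots,k\}$ with the following property. For all $i<j$, $q\in\Lambda_{ij}$ and $1\le\ell\le d$, there is $q'\in\Lambda_{ij}$ such that
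\begin{itemize}
\item[(1)] $q'_s\ge q_s$ for $s\le\ell$;
\item[(2)] $q'_s$ ends with the $\prec_s$-greater of the letters $i,j$, for $s\ge\ell$.
\end{itemize}
It is {\it left sortable} if the same holds with ``begins with the $\prec_s$-smaller'' in (2).
\end{defn}

\begin{theorem}\label{criterion}
Let $\Lambda$ be left or right sortable, and $X=\LL_\Lambda$. Then:
\begin{itemize}
\item[(i)] the spaces $|X[D]|$ and $\|X\|_\tp$ are contractible;
\item[(ii)] the augmentations $|X[D]|_\dg\to R$ and $\|X\|_\dg\to R$ are quasi-isomorphisms.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem 1]
The datum $(\bmu,\bsigma)$ consists of integers $\mu^s_{ij}\ge0$ and total orders $\sigma_s$ on $\{1,\dots,k\}$, for $1\le s\le d$. The block is $\LL_\Lambda$, where $\Lambda_{ij}$ has a single element $q$: the word $q_s$ has length $\mu^s_{ij}+2$ and begins with the $\sigma_s$-smaller letter. This system is left sortable, with the orders $\sigma_s$ and $q'=q$.
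\end{proof}

\section{\sc The contractibility of a sortable system}\label{sec2}
In this section we prove Theorem \ref{criterion}.

\subsection{\sc The realization as a space of staircases}
Let $X=\LL_\Lambda$, for any system $\Lambda$. Denote by $X_B[D]$ the set of lattice paths $\ov D\to B\boxx\dots\boxx B$ obeying $\Lambda$. We metrize it using the Euclidean distance for the points $f_i(u)$, and the Hausdorff distance for the staircases $\gamma_v\subset\mathbb R^k$.

\begin{lemma}\label{model}
There is a homeomorphism $|X[D]|\cong X_B[D]$. This space is a finite CW complex with cellular chain complex $|X[D]|_\dg$. Both identifications are natural in $D$.
\end{lemma}

\begin{proof}
Send $(\omega,g)$, where $g=(g_i)\in\prod_iC_{T_i}$, to $g_*\omega$. This defines a continuous natural map $|X[D]|\to X_B[D]$.

Call $\omega$ {\it non-degenerate} if each disk $\ov T_i$ is generated by the $i$-th coordinates of the marks and turning points of $\omega$. For an arbitrary lattice path these coordinates generate finite subdisks, and injective maps preserve turning points and patterns. Hence every lattice path is uniquely of the form $g_*\omega$, with $\omega$ non-degenerate and all $g_i$ injective. Every point of the coend also has a representative $(\omega,g)$ of this kind: first factor each $g_i$ through its image, then pass to the generated subdisks. So our map is bijective.

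The labels bound the number of turns of a staircase. Therefore, for fixed $D$, there are finitely many non-degenerate paths. Thus $|X[D]|$ is compact, and the bijection is a homeomorphism.

The same normal form shows that the maps $\prod_iC_{T_i}\to X_B[D]$ given by the non-degenerate $\omega$ are the characteristic maps of a CW structure, and that the maps given by all $\omega$ are cellular. We get a natural map from $|X[D]|_\dg$ to the cellular chains. Its source is spanned by the elements $\omega\otimes[C_{T_1}]\otimes\dots\otimes[C_{T_k}]$. Those with degenerate $\omega$ vanish, since a proper subdisk has smaller degree. The others go to a basis. So the map is an isomorphism.
\end{proof}

It is convenient to describe marks by their heights. In a box $Q=\prod_i[-r_i,r_i]$, the {\it height} of a point is the sum of its coordinates. Put $\rho=\sum_ir_i$. A staircase $\gamma\subset Q$ has exactly one point $\gamma(h)$ of each height $h\in[-\rho,\rho]$. By this uniqueness and compactness, $\gamma(h)$ is continuous in $(\gamma,h)$, also when $Q$ varies.

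A lattice path in $B\boxx\dots\boxx B$ can now be built from the root upwards. Once the points $f_i(v)$ are known, so are the box $Q_v$ and its number $\rho_v$. One chooses a staircase $\gamma_v\subset Q_v$ and heights $h_u$ for $u\in\ov D_v$. The heights must be non-decreasing, equal to $-\rho_v$ at the least element, and equal to $\rho_v$ at the greatest. The mark of $u$ is then $\gamma_v(h_u)$.

\subsection{\sc The topological condensation}
We first deform a single staircase $\gamma\subset Q$. Given a total order $\prec$ on the directions, let $\pi=\pi_\prec(Q)$ be the staircase which traverses each direction completely, in increasing order. For $0\le t\le1$ put
\begin{equation}\label{eqsort}
\gamma^t=(\gamma\wedge p)\cup(\pi\vee p),\qquad p=\pi\big((1-2t)\rho\big).
\end{equation}
Here $\wedge$ and $\vee$ are the coordinatewise minimum and maximum, applied to each point. So $\gamma^t$ follows the truncation of $\gamma$ up to $p$, and then follows $\pi$. It is a staircase in $Q$, continuous in $(Q,\gamma,t)$, with $\gamma^0=\gamma$ and $\gamma^1=\pi$.

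\begin{lemma}\label{pattern}
Let $i\prec j$, and let $w$ be an alternating word in $i,j$ of length $\ge2$ which ends with $j$. If the $(i,j)$-pattern of $\gamma$ is $\le w$, then so is that of $\gamma^t$.
\end{lemma}

\begin{proof}
Since $p\in\pi$, either $p_i=r_i$ or $p_j=-r_j$. In the first case $\pi\vee p$ has no segment in direction $i$. The pattern of $\gamma^t$ is then an alternating subword of $wj$, hence of $w$. In the second case $\gamma\wedge p$ has no segment in direction $j$, and the pattern is $\le ij\le w$.
\end{proof}

We assume from now on that $\Lambda$ is right sortable. In the left sortable case, use instead of \eqref{eqsort} its mirror image $(\pi\wedge p)\cup(\gamma\vee p)$, with $p=\pi((2t-1)\rho)$. Then Lemma \ref{pattern} holds for words beginning with $i$, and nothing else changes.

When a staircase moves, the boxes above its marks change, and a box which was a point may open up. We need to place marks in such a box naturally in $D$. A point of the totalization is a function of $y\in C_D$, and we let $y$ supply the positions. For $u\in\ov D_v$ write
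$$
y(u)=\big(y(v),\ \theta_u\,r(y(v))\big),\qquad -1\le\theta_u\le1,
$$
with $\theta_u=0$ if $y(v)$ is an end.

Call a pair $(\omega,y)\in X_B[D]\times C_D$ {\it adapted} if, whenever $y(u)$ is the least (resp.\ greatest) element of its fibre, so is every $f_i(u)$. This always holds for injective $y$. It is preserved by precomposition with maps of disks.

For an adapted pair, $1\le\ell\le d$ and $0\le t\le1$, define $\omega'=H^\ell_t(\omega,y)$ from the root upwards. At level $s$ its staircases and heights are
\begin{equation}\label{eqH}
(\gamma'_v,\ h'_u)=
\begin{cases}
(\gamma_v,\ h_u)& s<\ell,\\
(\gamma_v^t,\ (1-t)h_u+t\,\theta_u\rho_v)& s=\ell,\\
(\pi_{\prec_s}(Q'_v),\ \theta_u\rho'_v)& s>\ell.
\end{cases}
\end{equation}
Primes refer to $\omega'$, and $\gamma_v^t$ is formed with the order $\prec_\ell$.

\begin{prop}\label{homotopy}
Formula \eqref{eqH} defines a point of $X_B[D]$, which is continuous in $(\omega,y,t)$ and natural in $D$. Moreover, $H^d_0(\omega,y)=\omega$, one has $H^\ell_1=H^{\ell-1}_0$ for $\ell>1$, and $H^1_1(\omega,y)$ depends only on $y$.
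\end{prop}

\begin{proof}
{\it It is a lattice path.} The heights are non-decreasing. We check by induction on the level that they are correct at the ends, and that $(\omega',y)$ is adapted. If $y(v)$ is an end, then $Q'_v$ is a point by induction, and there is nothing to check. Otherwise, suppose that $y(u)$ is least in its fibre, as happens when $u$ is least in $\ov D_v$. Then $\theta_u=-1$ and $h_u=-\rho_v$, so $h'_u=-\rho'_v$. Greatest elements are treated in the same way.

{\it It obeys $\Lambda$.} Let $\omega$ obey $q\in\Lambda_{ij}$, and take $q'$ from Definition \ref{sortable}. Then $\omega'$ obeys $q'$. Below level $\ell$ this follows from (1). At level $\ell$ it follows from (1), (2) and Lemma \ref{pattern}. Above level $\ell$ it follows from (2).

{\it Continuity.} We use induction on the level again. The only discontinuous ingredient of \eqref{eqH} is $\theta_u$, at the pairs for which $y(v)$ is an end. There $\rho'_v=0$, and $\theta_u$ is bounded, so $\theta_u\rho'_v$ is continuous. (At level $\ell$ one has $\rho'_v=\rho_v$.)

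{\it Naturality.} The data of $\omega'$ at a point of $\ov D$ are computed from the data of $(\omega,y)$ at that point and its ancestors, by a rule which depends only on the level. Such a rule commutes with precomposition by maps of disks.

The last three assertions are read off from \eqref{eqH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(i)]
Fix an injective $y\in C_D$. The homotopies $H^d(-,y),\dots,H^1(-,y)$, performed in turn, contract $X_B[D]$.

Now let $F\in\|X\|_\tp$, that is, a natural family of maps $F_D\colon C_D\to X_B[D]$. Any $y\in C_D$ factors as $y'\circ g$ with $y'$ injective, and $(F(y),y)=(F(y'),y')\circ g$. So $(F(y),y)$ is adapted. By Proposition \ref{homotopy} and the exponential law,
$$
(F,t)\longmapsto\big(y\mapsto H^\ell_t(F(y),y)\big)
$$
is a homotopy of self-maps of $\|X\|_\tp$. For $\ell=d,\dots,1$ these homotopies connect the identity to a constant map.
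\end{proof}

\subsection{\sc The dg condensation}

\begin{lemma}\label{projective}
Each $N_T$ is a projective object in the category of functors from $\Theta_d$ to abelian groups. Consequently, $\Hom_{\Theta_d}(C^\dg,-)$ preserves quasi-isomorphisms.
\end{lemma}

\begin{proof}
Call a point $a\in\ov T$ of positive level a leaf if it is not an end, but all points above it are ends. A map to $\ov T$ is surjective if and only if it hits every leaf. For a leaf $a$, let $e_a\colon\ov T\to\ov T$ send $a$ to its predecessor $a^-$ in its fibre, send the points above $a$ to the corresponding ends above $a^-$, and fix all other points. List the leaves as $a_1,\dots,a_n$, so that leaves in the same fibre come in increasing order. Let
$$
P=(1-e_{a_n})\cdots(1-e_{a_1})
$$
act on $\ZZ\,\Disk(\ov D,\ov T)$ by postcomposition.

If $f$ misses $a_m$, then $e_{a_m}f=f$, and $e_{a_s}f$ also misses $a_m$ for $s<m$. Hence $P$ kills all non-surjective maps. No $e_a$ is surjective, so $Pf\equiv f$ modulo non-surjective maps. Thus $P$ induces a natural section of the quotient map in \eqref{eqN}, and $N_T$ is a direct summand of the projective functor $\ZZ\Theta_d(T,-)$. The second assertion holds for any bounded below complex of projectives.
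\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(ii)]
By part (i) and Lemma \ref{model}, the map $|X[D]|_\dg\to R$ is a quasi-isomorphism for every $D$. By Lemma \ref{projective}, so is $\|X\|_\dg\to\Hom_{\Theta_d}(C^\dg,R)=R$.
\end{proof}

\section{\sc The $(d+1)$-operad $\seq_d^+$ and its contractibility}\label{sec3}

\subsection{\sc The definition}\label{secdef}
Let $m\ge0$. Take the alternating word $1212\ldots$ with $m+d+1$ letters, and choose {\it cuts}
$$
1=a_0<a_1<\dots<a_d=m+d+1.
$$
Let $q_s$ be the piece of the word from position $a_{s-1}$ to position $a_s$, both included. Denote by $W_m$ the set of labels $q_1|\dots|q_d$ obtained in this way.

\begin{defn}
Let $S$ be a pruned $(d+1)$-level tree with leaves $1,\dots,k$. For $i<_cj$ let $\Lambda(S)_{ij}$ be $W_{d-c}$, with the letters $1,2$ renamed $i,j$. Put $\seq_d^+(S)=\LL_{\Lambda(S)}$.
\end{defn}

\begin{prop}\label{operad}
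The functors $\seq_d^+(S)$ form a $(d+1)$-suboperad of the desymmetrisation of $\LL^d$.
\end{prop}

\begin{proof}
Let $q\in W_m$, and let $\tau q$ be $q$ with the two letters exchanged. Lengthening the last word of $q$ by one letter on the right gives an element of $W_{m+1}$. So does putting the letter $1$ in front of the first word of $\tau q$. Hence
\begin{equation}\label{eqmonotone}
\text{$q$ and $\tau q$ each lie, word by word, below an element of $W_{m+1}$.}
\end{equation}
Consider a composite of $\omega$ with paths $\omega_s$, along a map of trees $\phi\colon S'\to S$, and let $i<_cj$ in $S'$. If $\phi(i)=\phi(j)=s$, every $(i,j)$-pattern of the composite is an $(i,j)$-pattern of $\omega_s$ of the same level, so the same label serves. Otherwise, up to renaming, the $(i,j)$-patterns of the composite are subwords of the $(\phi(i),\phi(j))$-patterns of $\omega$. Here either $\phi(i)<_{c'}\phi(j)$ with $c'\ge c$, or $\phi(j)<_{c'}\phi(i)$ with $c'>c$. In both cases, $c'-c$ applications of \eqref{eqmonotone} give a label in $W_{d-c}$ which the composite obeys. No condition is imposed on unary operations.
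\end{proof}

\subsection{\sc A proof of contractibility}

\begin{prop}\label{seqsortable}
For every $S$, the system $\Lambda(S)$ is right sortable.
\end{prop}

\begin{proof}
Let $i<_cj$ and $m=d-c$. Given $\ell$ and a label $q$ with cuts $a_s$, push the cuts from the $\ell$-th on as far right as possible:
$$
a'_s=a_s\quad(s<\ell),\qquad a'_s=m+s+1\quad(s\ge\ell).
$$
Since $a_\ell\le m+\ell+1$, the resulting label $q'$ satisfies (1). For $s\ge\ell$, the word $q'_s$ ends with $j$ if $m+s$ is odd, and with $i$ otherwise. So (2) holds if, for $i<_cj$, we put
$$
i\prec_sj\ \text{ if $d-c+s$ is odd},\qquad j\prec_si\ \text{ if $d-c+s$ is even}.
$$
This is a total order. Indeed, it is the left-to-right order of the leaves of $S$ after the branches are reversed at every vertex of level $c\equiv d+s\pmod 2$.
\end{proof}

By Theorem \ref{criterion}, the operad $\seq_d^+$ is contractible in both condensations.

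\subsection{\sc Comparison with $\seq_d$}\label{seccompare}
Suppose that in $q\in W_m$ a two-letter word is followed by a longer one. Let $q_\ell$ be the first two-letter word. A path obeying $q$ also obeys the label $q'$ just constructed, so $q$ is redundant. In each remaining label, words of lengths $\mu_1+2,\dots,\mu_n+2$ with all $\mu_s\ge1$ are followed by two-letter words only, and $\mu_1+\dots+\mu_n=m$. So these labels correspond to the compositions of $m$. For $m\le3$ they are
$$
\begin{array}{ll}
m=0\colon&12;\\
m=1\colon&121|12;\\
m=2\colon&121|121|12,\quad 1212|21;\\
m=3\colon&121|121|121|12,\quad 121|1212|21,\quad 1212|212|21,\quad 12121|12,
\end{array}
$$
where a word beyond level $d$ is dropped. These are exactly the labels which [Sh, Sects.~5.2--5.4] prescribes for $i<_{d-m}j$. Hence $\seq_d^+=\seq_d$ for $d\le3$. This completes the proof of Theorem 2.\qed

\medskip
For general $m$, an elementary move of [Sh] shifts one cut by one position to the right. Rules 1 and 2 allow precisely the moves which lead from a composition to a composition, starting at $(1,\dots,1)$. Every composition can be reached, because a move can be undone whenever some part exceeds $1$. Thus $\seq_d^+$ is what the definition in [Sh] gives without Rule 3.

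\section{\sc The case $d\ge4$: the correction is necessary}\label{sec4}
Here we prove Theorem 3. Let $X=\seq_d(S)$, where $S$ has two leaves $1<_{d-4}2$. Of the eight compositions of $4$, Rule 3 keeps the following seven, listed in [Sh, Sect.~5.4]:
\begin{equation}\label{eqseven}
\begin{gathered}
121|121|121|121,\quad 121|121|1212|21,\quad 121|1212|212|21,\quad 1212|212|212|21,\\
1212|2121|12,\quad 12121|121|12,\quad 121212|21.
\end{gathered}
\end{equation}
For $d>4$ the first label is followed by $12$. The eighth label, $121|12121|12$, is explicitly excluded there. We use two properties of this list.
\begin{itemize}
\item[(A)] A level 2 staircase of a path in $X$ has at most four segments.
\item[(B)] $X$ contains all paths which obey $121|1212|12$ or $121|2121|12$. Indeed, they obey the third or the fifth label, respectively.
\end{itemize}

Let $J=[-1,1]$, and let $\Sigma$ be the space of staircases in $J^2$ with at most four segments. Those with pattern $\le1212$ are given by the sequences
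$$
(-1,-1),\ (a,-1),\ (a,b),\ (1,b),\ (1,1),\qquad(a,b)\in J^2.
$$
They are distinct, except that the two sides $a=1$ and $b=-1$ give a single staircase. So they form a closed 2-ball, bounded by the circle of staircases with at most three segments. The same holds for $2121$. Hence $\Sigma\cong S^2$.

\subsection{\sc The topological condensation}
We use (B) to construct a sphere. For $(a,\delta,y)\in J\times\Sigma\times C_D$, define a lattice path as follows.
\begin{itemize}
\item Its level 1 staircase joins $(-1,-1)$, $(a,-1)$, $(a,1)$, $(1,1)$.
\item Its level 2 staircases are the images of $\delta$ under the coordinatewise scalings $J^2\to Q_v$.
\item Its higher staircases are $\pi_\prec(Q_v)$ for the order $1\prec2$.
\item All heights are $h_u=\theta_u\rho_v$.
\end{itemize}
As in Proposition \ref{homotopy}, this path is well defined, continuous in $(a,\delta,y)$ and natural in $D$. By (B) it lies in $X_B[D]$. For $a=\pm1$ every level 2 box is a segment or a point, so the path does not depend on $\delta$. Viewing $S^3$ as the unreduced suspension of $\Sigma$, we obtain natural maps
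$$
\varphi_D\colon S^3\times C_D\to X_B[D],
$$
that is, a map $\varphi\colon S^3\to\|X\|_\tp$.

We use (A) to detect it. Let $E\in\Theta_d$ be the object of degree 1, so that $C_E=J$, and let $u\in\ov E$ be the point of level 1 which is not an end. Put $Y=(J^2\times\Sigma)/(\partial J^2\times\Sigma)$, and define $\psi\colon X_B[E]\to Y$ as follows. If the mark $x$ of $u$ is interior to $J^2$, the path goes to $(x,\delta)$, where $\delta$ is $\gamma_u$ rescaled to $J^2$. Otherwise it goes to the base point. This map is defined by (A), and is continuous because $\Sigma$ is compact. It sends the images of both maps $X_B[[0]]\to X_B[E]$ to the base point, since there $x$ is a corner of $J^2$.

Consider the map of pairs
$$
\psi\varphi_E\colon(S^3\times J,\ S^3\times\partial J)\to(Y,*).
$$
The preimage of $Y\setminus\{*\}$ is the open set $|a|<1$, $|2y-a|<1$. On it the map is the homeomorphism $(a,\delta,y)\mapsto((a,2y-a),\delta)$. Passing to local homology at a point of $Y\setminus\{*\}$, we see that for $R\ne0$
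\begin{equation}\label{eqdegree}
(\psi\varphi_E)_*[S^3\times J]\ne0\quad\text{in }H_4(Y,*;R).
\end{equation}
For every $F\in\|X\|_\tp$, naturality gives $\psi F_E(\partial J)=*$. So if $\varphi$ were null-homotopic, $\psi\varphi_E$ would be homotopic, as a map of pairs, to a map which factors through $(J,\partial J)$. This contradicts \eqref{eqdegree}.

\subsection{\sc The dg condensation}
Write $\Sing$ for singular chains. For a CW complex $Z$ with skeleta $Z^n$, the chains $c\in\Sing_n(Z^n)$ with $\partial c\in\Sing_{n-1}(Z^{n-1})$ form a complex. It maps to both the singular and the cellular chains, naturally for cellular maps. Both maps are quasi-isomorphisms, since its $n$-th homology is the image of $H_n(Z^n)$ in $H_n(Z^{n+1})$; compare [W]. By Lemmas \ref{model} and \ref{projective}, the complex $\|X\|_\dg$ therefore has the same homology as
$$
M=\Hom_{\Theta_d}\big(C^\dg,\ \Sing(X_B[-];R)\big).
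$$
As $C^\dg$ consists of projectives and each $C_D$ is contractible, there is a natural chain map $\alpha\colon C^\dg\to\Sing(C;\ZZ)$ preserving the augmentations. For a fundamental cycle $z$ of $S^3$, the formula $\Phi(c)=\varphi_*(z\times\alpha(c))$ defines a 3-cycle $\Phi\in M$.

Let $\kappa$ be the 1-cell of $C_E$. Its two vertices come from $C_{[0]}$. Hence $F\mapsto\psi_*F_E(\kappa)$ is a map $M_n\to\Sing_{n+1}(Y,*;R)$ which commutes with the differentials. For the same reason $\alpha(\kappa)$ is a fundamental cycle of $(J,\partial J)$. So $\Phi$ goes to a cycle representing the nonzero class \eqref{eqdegree}, and $H_3(M)\ne0$. Theorem 3 is proved.\qed

\begin{remark}
The second Key-Lemma of [Sh, Sect.~5.4] asserts that an element lying below two labels of the chain lies below all the labels between them. It fails for $d=4$: the element $121|121|12$ lies below the third and the fifth label of \eqref{eqseven}, but not below the fourth. The sphere $\varphi$ lies in the block of the excluded label $121|12121|12$, and so it becomes null-homotopic when that label is restored.
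\end{remark}

\appendix
\section{\sc Reminder on $n$-operads}
We follow [Ba1,2]. A pruned $n$-level tree is a finite planar rooted tree with all its leaves at level $n$; the root has level $0$. For leaves $i,j$ one writes $i<_cj$ if $i$ is to the left of $j$ and their highest common ancestor has level $c$. A map $\phi\colon S'\to S$ of such trees is a map on leaves such that $i<_cj$ implies one of the following:
$$
\phi(i)=\phi(j);\qquad \phi(i)<_{c'}\phi(j)\ \text{with }c'\ge c;\qquad \phi(j)<_{c'}\phi(i)\ \text{with }c'>c.
$$
The fibre $\phi^{-1}(s)$ over a leaf $s$ is the pruned tree spanned by the leaves which map to $s$. It inherits the relations $<_c$.

A pruned $(n-1)$-terminal $n$-operad has a component $\mathcal O(S)$ for each pruned tree, and associative and unital compositions
$$
\mathcal O(S)\times\prod_s\mathcal O(\phi^{-1}(s))\to\mathcal O(S')
$$
for surjective $\phi$. In the colored case the colors must match. A symmetric operad $\mathcal P$ gives such an $n$-operad, its {\it desymmetrisation}, whose component at a tree with $k$ leaves is $\mathcal P(k)$. A family of subfunctors of these components, which contains the unary operations and is closed under the compositions, is again a pruned $(n-1)$-terminal $n$-operad. An $n$-operad in spaces is contractible if its components are. An augmented $n$-operad in complexes is contractible if its augmentation is a quasi-isomorphism in each arity.

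\end{document}
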